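# The antichain, comb and bizarre tree properties are pairwise inequivalent

Claude

*Autonomous unpublished manuscript*

**Abstract.** The classes NBTP ⊆ NCTP ⊆ NATP have been proposed as common generalizations of NTP₂ and NSOP₁. We show that they are pairwise distinct. The smallest class collapses: a theory is NBTP exactly when it is NTP₂ or NSOP₁. The largest contains an ω-categorical theory with the comb tree property. In that theory the comb tree property is not witnessed in one variable, and Kim-forking differs from Kim-dividing over a model. We also prove that NATP is preserved by generic fusions over a pure set or a vector space. This strengthens Chini's preservation theorem for generic endomorphisms, whose analogues for NCTP and NBTP we refute.

## 1. Introduction

### Previous work

The antichain tree property (ATP) is due to Ahn and Kim [AK1]. The comb tree property (CTP) is due to Mutchnik [Mu]. The bizarre tree property (BTP) and New Kim's Lemma (NKL) are due to Kruckman and Ramsey [KR2]. By [KR2] and Hanson [H1],

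$$\mathrm{NTP}_2\cup\mathrm{NSOP}_1\ \subseteq\ \mathrm{NBTP}\ \subseteq\ \mathrm{NKL}\ \subseteq\ \mathrm{NCTP}\ \subseteq\ \mathrm{NATP}.$$

The two largest classes have different known advantages.

* ATP is always witnessed in one variable, by Ahn, Kim and Lee [AKL, Theorem 3.17]. NATP is preserved by many constructions [AKLL]. Chini [C2] proved that it is preserved by adding a generic endomorphism to a definable vector space, under a hypothesis called (H4).
* In NCTP theories, Kim-forking equals Kim-dividing over models [Mu, KL]. For NATP theories, Kim and Lee [KL] sought the same result and obtained that Kim-forking implies quasi-dividing.

Mutchnik asked whether CTP is equivalent to ATP. Kruckman and Ramsey left open whether NBTP equals NKL, and whether it equals NATP. Hanson [H1] asked whether CTP is always witnessed in one variable. Chini raised the question of whether his construction preserves NCTP or NBTP.

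No two of the four classes were known to differ. Both [H2] and [C2] record that no NATP theory with BTP was known. Recent work treats the classes in parallel [AK2, K].

### Results

**Theorem A.** *A complete theory has BTP if and only if it has both TP₂ and SOP₁.*

The theory of parametrized dense linear orders has TP₂ and SOP₁ and satisfies NKL [KR2]. Hence NKL does not imply NBTP.

**Theorem B.** *There is an ω-categorical theory $T_*$ with the following properties.*

1. *$T_*$ has 2-CTP.*
2. *No formula $\varphi(x;y)$ with $x$ a single variable has CTP in $T_*$. Consequently $T_*$ is NATP.*
3. *Over the countable model of $T_*$, some formula Kim-forks but does not Kim-divide.*

Together these give

$$\mathrm{NTP}_2\cup\mathrm{NSOP}_1\ =\ \mathrm{NBTP}\ \subsetneq\ \mathrm{NKL}\ \subseteq\ \mathrm{NCTP}\ \subsetneq\ \mathrm{NATP}.$$

We do not decide whether NCTP implies NKL.

The theory $T_*$ is that of a dense meet-tree with a generic function. It is NATP for a general reason, given by the next theorem. We call an incomplete theory NATP if all its completions are.

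**Theorem C.** *Let $L_1,L_2$ be many-sorted languages with exactly one common sort $V$. Suppose that $L_0=L_1\cap L_2$ is either the language of equality or the language of $K$-vector spaces on $V$. Let $T_i$ be a model complete $L_i$-theory in which $V$ is an infinite set, respectively an infinite $K$-vector space. If $T_1$ and $T_2$ are NATP and $T_1\cup T_2$ has a model companion, then that model companion is NATP.*

Preservation of NSOP₁ under fusions was studied by Kruckman, Tran and Walsberg [KTW]. For NATP, sums of Fraïssé limits with strong amalgamation were treated in [AKLL].

The last theorem concerns Chini's theories $T\theta^C$, which are recalled in Section 6.

**Theorem D.**

1. *If $T$ is NATP and $T\theta^C$ exists, then $T\theta^C$ is NATP. The hypothesis (H4) is not needed.*
2. *There is an NIP theory $T$ satisfying (H4) such that, for every nontrivial $C$, every completion of $T\theta^C$ has 2-CTP. Thus the construction preserves none of NBTP, NKL and NCTP.*

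## 2. Preliminaries

We work in a monster model $\mathbb M$. For finite sequences, juxtaposition denotes concatenation, $\trianglelefteq$ is the initial segment order, and $\wedge$ is the meet. For sets of sequences, put $XF=\{\mu\eta:\mu\in X,\ \eta\in F\}$.

A *path* is a chain. A *comb* is an antichain $\eta_0<_{\rm lex}\eta_1<_{\rm lex}\cdots$ such that
$$\eta_0\wedge\eta_1\ \triangleleft\ \eta_1\wedge\eta_2\ \triangleleft\ \cdots .$$
These are the right-combs of [H1]. Using their mirror images gives the same tree property.

Given $\varphi(x;y)$ and $(b_\eta)_{\eta\in2^{<\omega}}$, call a set $X$ of nodes *consistent* if $\{\varphi(x;b_\eta):\eta\in X\}$ is consistent. These data witness:

* **ATP**, if antichains are consistent and paths are 2-inconsistent;
* **$k$-CTP**, if combs are consistent and paths are $k$-inconsistent.

CTP means $k$-CTP for some $k$. A formula with ATP has 2-CTP.

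A formula $\varphi(x;b)$ *Kim-divides* over a model $M$ if it is inconsistent along a Morley sequence of some global $M$-invariant extension of $\operatorname{tp}(b/M)$. It *Kim-forks* if it implies a finite disjunction of formulas that Kim-divide.

Two tuples from $\omega^{<\omega}$ are *similar* if they have the same quantifier-free $\{\trianglelefteq,\wedge,<_{\rm lex}\}$-type. A tree $(b_\eta)_{\eta\in\omega^{<\omega}}$ is *strongly indiscernible* if similar tuples of nodes index tuples of the same type.

We use the *modeling property* [TT]. Given any tree $(b_\eta)$ of possibly infinite tuples, there is a strongly indiscernible tree $(b'_\eta)$ such that a formula holds of $b'_{\bar\eta}$ whenever it holds of $b_{\bar\nu}$ for all $\bar\nu$ similar to $\bar\eta$. If certain subtuples already form a strongly indiscernible tree, we can keep them unchanged by applying an automorphism.

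Define $\iota:\omega^{<\omega}\to2^{<\omega}$ by $\iota(\emptyset)=\emptyset$ and $\iota(\eta i)=\iota(\eta)1^i0$. This map preserves paths, antichains and combs. So a formula with ATP or $k$-CTP has a strongly indiscernible witness indexed by $\omega^{<\omega}$.

If $u$ is a coordinate of the tuples $c_\eta$, we write $u_\eta$ for the corresponding entry of $c_\eta$. Enumerations may have repetitions. The next two lemmas are standard; compare [C2, §2].

**Lemma 2.1.** *Let $(c_\eta)$ be a strongly indiscernible tree or an infinite indiscernible sequence. If $u_\eta=v_\nu$ for some $\eta\ne\nu$, then the coordinates $u,v$ are constant and equal.*

*Proof.* This is immediate for sequences. For trees, suppose first that $\eta\triangleleft\nu$. Then $u_\mu=v_{\mu0}=u_\emptyset$ for every $\mu$. So $u$ is constant, and by indiscernibility so is $v$.

Suppose instead that $\eta<_{\rm lex}\nu$ are incomparable. Then $u_{\langle0\rangle}=v_{\langle1\rangle}=u_{\langle00\rangle}$ and $v_{\langle1\rangle}=u_{\langle0\rangle}=v_{\langle10\rangle}$. Now apply the first case. ∎

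**Lemma 2.2.**

(a) *If $(b_\eta)$ is strongly indiscernible, the sets $\operatorname{acl}(b_\eta)$ have enumerations extending $b_\eta$ that form a strongly indiscernible tree.*

(b) *Let $(b_l)_{l<\omega}$ be indiscernible over $A$, and let $\delta\in\operatorname{acl}(Ab_i)\cap\operatorname{acl}(Ab_j)$ with $i\ne j$. Then all the $b_l$ have the same type over $A\delta$. In particular $\delta\in\operatorname{acl}(Ab_l)$ for all $l$.*

*Proof.* For (a), choose enumerations that all have the same type and apply the modeling property. For (b), choose in the same way enumerations of the sets $\operatorname{acl}(Ab_l)$ that are indiscernible over $A$. By Lemma 2.1, $\delta$ is the value of a constant coordinate. ∎

## 3. Proof of Theorem A

We recall the definition from [KR2], which is also stated in [AK2, §2]. A sequence in $\omega^{<\omega}\setminus\{\emptyset\}$ is:

* *left-leaning* if, whenever a term is $\eta i$, the next term properly extends $\eta j$ for some $j\le i$;
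* *right-veering* if, whenever a term is $\eta i$, the next term extends or equals $\eta j$ for some $j>i$.

A formula has BTP if, for some parameters indexed by these nodes and some $k$, left-leaning sequences are consistent and right-veering sequences are $k$-inconsistent.

BTP implies TP₂ and SOP₁ by [KR2]. Conversely, suppose that $T$ has both.

By [Mu], $T$ has SOP₂. So there are $\alpha(x;y)$ and $(c_\nu)_{\nu\in2^{<\omega}}$ for which paths are consistent and incomparable pairs are inconsistent. Let $\beta(x';y')$ and $(d_{\eta,i})$ witness TP₂, with the rows indexed by $\eta\in\omega^{<\omega}$. Thus each row is 2-inconsistent, and any choice of entries from distinct rows is consistent.

Take $x,x'$ disjoint. We show that $\alpha(x;y)\wedge\beta(x';y')$ has BTP. By compactness it suffices, for each $n$, to find parameters indexed by $n^{<\omega}\setminus\{\emptyset\}$. Define
$$h(\emptyset)=\emptyset,\qquad h(\eta i)=h(\eta)\,1\,0^{\,n-i}.$$
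Give the node $\eta i$ the parameter $(c_{h(\eta i)},d_{\eta,i})$.

*Left-leaning sequences.* If $j\le i$ and $\eta j\triangleleft\lambda$, then $h(\eta i)\trianglelefteq h(\eta j)\triangleleft h(\lambda)$. So $h$ maps a left-leaning sequence into a path, and the instances of $\alpha$ are consistent. The lengths of the terms strictly increase, so the instances of $\beta$ come from distinct rows and are also consistent. As $x$ and $x'$ are disjoint, the conjunctions are consistent.

*Right-veering sequences.* Let $\eta i$ be a term. By induction, every later term $\rho$ extends or equals $\eta j$ for some $j>i$. If $\rho=\eta j$, the two instances of $\beta$ are inconsistent. Otherwise $h(\rho)$ extends $h(\eta)10^{n-j}1$, which is incomparable with $h(\eta i)=h(\eta)10^{n-i}$. Then the two instances of $\alpha$ are inconsistent. ∎

## 4. Proof of Theorem B

A *meet-tree* is a meet-semilattice in which the predecessors of each point form a chain. We use the following elementary facts.

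* If $a\wedge b<a\wedge c$, then $b\wedge c=a\wedge b$.
* If $b\le b'$ and $a\wedge b<b$, then $a\wedge b'=a\wedge b$.
* The meet of finitely many points is the meet of two of them.

Finite meet-trees form a Fraïssé class with disjoint amalgamation. Its limit is the dense meet-tree, which is NIP [Si, §2.3.1] and hence NCTP.

Let $\mathcal K$ be the class of finite structures with three possibly empty sorts $P,Z,Q$, a meet-tree operation $\wedge$ on $P$, and an arbitrary function
$$f:Z\times P\to Q.$$
To amalgamate in $\mathcal K$, amalgamate each sort disjointly and send the remaining pairs to a new point of $Q$. The class is uniformly locally finite. So the theory $T_*$ of its Fraïssé limit is ω-categorical and eliminates quantifiers. Its sort $P$ is a dense meet-tree. We may also regard the sorts as predicates partitioning a single universe.

Every $M\models T_*$ has the following extension property.

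> **(E)** If $A\subseteq M$ is a finite substructure and $A\subseteq A'\in\mathcal K$, then $A'$ embeds into $M$ over $A$.

In particular:

> **(F)** For distinct $s_1,\dots,s_n\in P$ and any $q_1,\dots,q_n\in Q$, there is $z\in Z$ with $f(z,s_i)=q_i$ for all $i$.

### 4.1. The comb tree property

Let
$$\varphi(x,z;y,w)\quad\text{be}\quad (x\wedge y<y)\ \text{ and }\ f(z,x\wedge y)=w .$$
If $b\le b'$ and $x\wedge b<b$, then $x\wedge b'=x\wedge b$. Therefore
$$\{\varphi(x,z;b,q),\ \varphi(x,z;b',q')\}\ \text{ is inconsistent whenever } b\le b'\text{ and }q\ne q'.\tag{1}$$

Let $\eta\mapsto b_\eta$ embed the meet-tree $2^{<\omega}$ into $P$, and choose distinct $q_\eta\in Q$. By (1), paths are 2-inconsistent for the parameters $(b_\eta,q_\eta)$.

Let $\eta_0,\dots,\eta_n$ be a comb. Choose $x<b_{\eta_n}$ strictly above $b_{\eta_i}\wedge b_{\eta_n}$ for all $i<n$. The points $x\wedge b_{\eta_i}$, for $i\le n$, are distinct, and each lies strictly below $b_{\eta_i}$. By (F) there is $z$ with $f(z,x\wedge b_{\eta_i})=q_{\eta_i}$ for all $i$. So combs are consistent. This proves B(1).

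### 4.2. No witness in one variable

Suppose that a formula $\psi(x;y)$, with $x$ a single variable, has $k$-CTP. Let $(g_\eta)_{\eta\in\omega^{<\omega}}$ be a strongly indiscernible witness.

**Step 1: preparing the tree.** Let $B_\eta$ be the finite substructure generated by $g_\emptyset$, $g_{\langle0\rangle}$ and $g_{00\eta}$. Enumerate it as $b_\eta$ using a fixed list of terms. After adding dummy variables to $\psi$, the tree $(b_\eta)$ is again a strongly indiscernible witness. It has the following property.

> **(K)** Suppose that $(b_{0^l})_{l<\omega}$ is indiscernible over $\tau\in P$, and that $\tau$ lies in the substructure generated by this sequence. Then $\tau\in B_\emptyset$.

To see this, write $\tau=u_{0^m}\wedge v_{0^n}$, where $u,v$ are coordinates of $g$ and $m\le n$. If $m\le1$ or $m=n$, then $\tau$ lies in some $B_{0^l}$, and hence in all of them. Otherwise, indiscernibility over $\tau$ gives
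$$\tau=u_{0^2}\wedge v_{0^3}=u_{0^4}\wedge v_{0^5}.$$
Since $(g_{0^l})_l$ is indiscernible, it follows that $u_\emptyset\wedge v_{\langle0\rangle}=u_{0^2}\wedge v_{0^3}=\tau$. This proves (K).

Consider the comb $\eta_n=1^n0$, for $n<\omega$. By Ramsey's theorem and compactness, choose $a$ realizing all $\psi(x;b_{\eta_n})$ such that $(b_{\eta_n})_n$ is indiscernible over $a$. We will find a path $\nu_0\triangleleft\dots\triangleleft\nu_{k-1}$ and an element $a'$ with
$$a'b_{\nu_l}\equiv a\,b_{\eta_0}\qquad(l<k).\tag{2}$$
This contradicts $k$-inconsistency.

If $a\in B_{\eta_0}$, then $a$ is the value of a constant coordinate by Lemma 2.1, and $a'=a$ works for any path. If $a\in Q\setminus B_{\eta_0}$, then any path and any $a'\in Q\setminus\bigcup_lB_{\nu_l}$ work. So assume that $a\in P\cup Z$ and $a\notin B_{\eta_0}$.

**Step 2: solving the problem without $f$.** We construct:

* a tuple $t$ of distinct elements beginning with $a$, where $t=(a)$ if $a\in Z$, and $t\subseteq P$ if $a\in P$;
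* tuples $c_n$ extending $b_{\eta_n}$ and enumerating finite substructures $C_n$ disjoint from $t$, with $(c_n)_n$ indiscernible over $t$;
* a path $(\nu_l)_{l<k}$ and tuples $c'_l\equiv c_0$ extending $b_{\nu_l}$;
* a tuple $t'$ of distinct elements, of the same length and sort as $t$, disjoint from the substructure $A$ generated by the $c'_l$.

Call a coordinate of $c_n$ an *argument coordinate* if it has sort $Z$ when $a\in P$, or sort $P$ when $a\in Z$. We will ensure three conditions.

(i) If $a\in P$, then $P(C_0)\cup t$ is closed under meets, and each map $tc_0\mapsto t'c'_l$ preserves meets.

(ii) Every coordinate that is constant on $(c_n)_n$ is constant on $(c'_l)_l$.

(iii) Every argument coordinate of $c_n$ is a coordinate of $b_{\eta_n}$.

*Case 1: $a\in Z$.* Take $c_n=b_{\eta_n}$, $\nu_l=0^l$, $c'_l=b_{\nu_l}$ and any $t'\in Z\setminus A$. Condition (ii) follows from Lemma 2.1.

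Now suppose that $a\in P$. If $P(B_{\eta_n})$ is nonempty, put
$$s_n=\max\{a\wedge p:p\in P(B_{\eta_n})\}.$$
There is a fixed coordinate $u$ with $s_n=a\wedge u_{\eta_n}$ for all $n$. Both $P(B_{\eta_n})\cup\{s_n\}$ and $P(B_{\eta_n})\cup\{s_n,a\}$ are closed under meets. The points $s_n$ all lie below $a$, so the sequence $(s_n)$ is constant or strictly monotone.

*Case 2: $P(B_{\eta_0})$ is empty, or $s_n=s$ is constant.* Let $t$ consist of $a$, together with $s$ if $s$ is defined and is not in $B_{\eta_0}\cup\{a\}$. Take $c_n,\nu_l,c'_l$ as in Case 1.

Let $\chi(t;b_{\eta_0})$ be a formula of the pure meet-tree that describes the quantifier-free type of $t$ together with $P(B_{\eta_0})$. All combs of a given finite length are similar, so $\chi$ is consistent on combs. Since the dense meet-tree is NCTP and $(b_\eta)$ is strongly indiscernible, $\chi$ is consistent on the path $(0^l)_{l<\omega}$.

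Choose a realization $t'$ over which $(b_{0^l})_l$ is indiscernible. The formula $\chi$ says that $t'$ avoids $B_\emptyset$. By (K), $t'$ avoids $A$. Conditions (i)–(iii) hold.

*Case 3: $(s_n)$ is strictly monotone.* Put $t=(a)$. Let $c_n$ consist of $b_{\eta_n}$, the point $s_n$, and the values $f(e,s_n)$ for $e\in Z(B_{\eta_n})$. Then (iii) holds.

Let $m=0$ if $(s_n)$ increases, and $m=2$ if it decreases. Thus $s_m<s_1<s_{2-m}\le a$. Put $o=u_{\eta_1}$. Then
$$s_m=u_{\eta_m}\wedge o,\qquad s_1=o\wedge u_{\eta_{2-m}}.$$
So $c_m$ and $c_1$ are given by terms in $b_{\eta_0},b_{\eta_1},b_{\eta_2}$.

For $p\in P(C_m)$ we have $a\wedge p\le s_m<s_1=a\wedge o$. Hence $a\notin C_m$, and
$$a\wedge p=o\wedge p<o.\tag{3}$$

Let $\nu_l=\eta_m0^l$. Form $c'_l$ from $b_{\nu_l}$ and $u_{\nu_l}\wedge o$ in the same way as $c_m$ is formed from $b_{\eta_m}$ and $s_m$. Replacing $\eta_m$ by $\nu_l$ in $(\eta_0,\eta_1,\eta_2)$ gives a similar triple. Therefore
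$$c'_l\,c_1\equiv c_m\,c_1.\tag{4}$$
This gives (ii).

Choose $t'>o$ outside $A$. For each $P$-entry $p$ of $c'_l$, (3) and (4) give $o\wedge p<o$, and so $t'\wedge p=o\wedge p$. Together with (3) and (4), this shows that $ac_m\mapsto t'c'_l$ preserves meets. As $ac_0\equiv ac_m$, condition (i) holds.

**Step 3: defining $f$.** We build an extension $A'\in\mathcal K$ of $A$. If $a\in Z$, add $t'$ to $Z(A)$. If $a\in P$, enlarge $P(A)$ to the meet-tree generated by $P(A)\cup t'$. We are free to choose $f$ on all new pairs. Below, the two arguments of $f$ are read in the order required by their sorts.

Let $\tau$ be an entry of $t$, with corresponding entry $\tau'$ of $t'$. Let $e$ be an argument coordinate, with entries $e_n$ in $c_n$ and $e'_l$ in $c'_l$.

* If $f(e_0,\tau)$ is an entry $q_0$ of $c_0$, put $f(e'_l,\tau')=q'_l$.
* Otherwise let $f(e'_l,\tau')$ be a new point of $Q$ that depends only on the value $f(e_0,\tau)$. Distinct values receive distinct new points.

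For a fixed $l$ these instructions are consistent, because $c'_l\equiv c_0$.

Suppose that the same argument occurs for two different values of $l$. By (iii) and Lemma 2.1, it is the value of a coordinate $e$ that is constant on the whole tree. Then $f(e_n,\tau)$ does not depend on $n$. In the first case above, $q$ is therefore constant on $(c_n)$, and so on $(c'_l)$ by (ii). In the second case the prescribed point does not depend on $l$. So there is no conflict.

Define $f$ arbitrarily on the remaining new pairs, adding a point to $Q$ if necessary. By (i) and the construction, $tc_0\mapsto t'c'_l$ extends to an isomorphism of the generated substructures, for each $l$. Embed $A'$ into $\mathbb M$ over $A$ by (E). Quantifier elimination gives (2), a contradiction.

So no formula in one variable has CTP. In particular none has ATP. A theory with ATP has a witness in one variable [AKL, Theorem 3.17], so $T_*$ is NATP. This proves B(2).

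### 4.3. Kim-forking without Kim-dividing

Let $M$ be the countable model, and enumerate each of its sorts. Choose $m_0<m_1<\cdots$ in $P(M)$ with no upper bound in $M$.

Let $p_0(y,w)$ say that $y>m_n$ for all $n$, and that $w$ and the values $f(e,y)$, for $e\in Z(M)$, are pairwise distinct and lie outside $M$. For $m\in P(M)$, these conditions force $y\wedge m=m_n\wedge m$ for all large $n$. So $p_0$ determines a complete type over $M$.

By (E), choose $b_n,b'_n\in P(M)$ and $q_n\in Q(M)$ such that:

* $m_n<b_n<m_{n+1}$;
* $b'_n>m_n$ and $b'_n\wedge m_{n+1}=m_n$;
* $q_n$ and the values $f(e,b_n)$ and $f(e,b'_n)$, for $e$ among the first $n$ elements of $Z(M)$, are pairwise distinct and avoid the first $n$ elements of $Q(M)$.

Let $p$ and $p'$ be the global limit types of $(b_n,q_n)_n$ and $(b'_n,q_n)_n$ along a nonprincipal ultrafilter. Both are coheirs of $p_0$. Fix $(b,q)\models p_0$.

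In a Morley sequence of $p$, the $y$-coordinates are pairwise comparable and the $w$-coordinates are distinct. By (1), $\varphi(x,z;b,q)$ Kim-divides over $M$. In a Morley sequence of $p'$, the $y$-coordinates are pairwise incomparable. So $b\le x$ Kim-divides over $M$. The formula
$$f(z,x\wedge b)=q\tag{5}$$
implies $(b\le x)\vee\varphi(x,z;b,q)$. It therefore Kim-forks over $M$.

Now let $(y_i,w_i)_{i<\omega}$ be any $M$-invariant Morley sequence in $p_0$, and put $t_i=y_i\wedge y_{i+1}$. The points $t_0,t_1$ both lie below $y_1$, so $(t_i)$ is constant or strictly monotone.

Suppose it is constant. The type $\operatorname{tp}(y_2y_3/My_0y_1)$ has an $M$-invariant global extension, which contains the formula $y\wedge y'=t_0$. So $t_0$ is fixed by $\operatorname{Aut}(\mathbb M/M)$ and lies in $M$. But $t_0\ge m_n$ for all $n$, a contradiction.

If $(t_i)$ increases, the points $y_n\wedge y_i=t_i$ for $i<n$ are distinct. If it decreases, the points $y_0\wedge y_i=t_{i-1}$ for $1\le i\le n$ are distinct. Take $x=y_n$ or $x=y_0$ accordingly, and apply (F). This shows that $n$ consecutive instances of (5) are consistent, for every $n$.

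So (5) does not Kim-divide over $M$. This proves B(3). ∎

Since $p$ and $p'$ are coheirs, the example also works if Kim-dividing is defined using coheirs only.

## 5. Proof of Theorem C

### 5.1. From antichains to the whole tree

The first lemma says that under NATP, consistency on antichains propagates to the whole tree, even when auxiliary witnesses are required to stay distinct. Its proof develops the device of packing antichains into single nodes, used in [AKL, Lemma 3.20].

Fix a strongly indiscernible tree $(e_\eta)$ and a partial type $\pi(z,w,y)$, in possibly infinite tuples of variables. A *solution* on $Y\subseteq\omega^{<\omega}$ consists of $d$ and $(c_\eta)_{\eta\in Y}$ such that:

* $\pi(d,c_\eta,e_\eta)$ holds for all $\eta\in Y$;
* for distinct $\eta,\nu\in Y$, the tuples $c_\eta$ and $c_\nu$ differ in every coordinate.

**Lemma 5.1.** *Assume NATP. If every finite antichain has a solution, then $\omega^{<\omega}$ has a solution.*

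*Proof.* By compactness we may assume that $\pi$ is a formula and that $m=|w|$ is finite, and we need only treat finite sets of nodes. Having a solution is invariant under similarity.

Call a finite set $F$ *good* if $XF$ has a solution for every finite antichain $X$. The set $\{\emptyset\}$ is good. It suffices to prove the following: if $F$ is nonempty, good and closed under initial segments, and $\tau\notin F$, then $F\cup\{\tau\}$ is good. Indeed, every finite set closed under initial segments can then be reached one node at a time.

Fix a finite antichain $X$ and an integer $N>m|X||F|$. For $\xi\in2^{<\omega}$ define
$$g(\emptyset)=\emptyset,\qquad g(\xi i)=g(\xi)\,0\,\tau\,i,\qquad Y_\xi=\{\mu\,g(\xi)\,l\,\eta:\mu\in X,\ l<N,\ \eta\in F\}.$$
Let $\chi(z;e_{Y_\xi})$ say that $z$ extends to a solution on $Y_\xi$. This is the same formula $\chi$ for all $\xi$.

If $\Xi\subseteq2^{<\omega}$ is a finite antichain, then $\bigcup_{\xi\in\Xi}Y_\xi=X'F$ for a finite antichain $X'$. Since $F$ is good, $\chi$ is consistent on antichains. By NATP there are $\xi\triangleleft\xi'$ such that $Y_\xi$ and $Y_{\xi'}$ have solutions with the same $d$.

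Put
$$U=\{\mu\,g(\xi)\,0\,\eta:\mu\in X,\ \eta\in F\}\subseteq Y_\xi,\qquad W_l=\{\mu\,g(\xi')\,l:\mu\in X\}\subseteq Y_{\xi'}.$$
For each node of $U$ and each of the $m$ coordinates, at most one node of $Y_{\xi'}$ has the same value in that coordinate. By the choice of $N$, some $W_l$ contains no such node. The two solutions then combine to a solution on $U\cup W_l$.

Finally, $g(\xi')$ extends $g(\xi)0\tau$, and no element of $F$ extends $\tau$. So $U\cup W_l$ is similar to $X(F\cup\{\tau\})$. ∎

### 5.2. Types in the fusion

Assume the hypotheses of Theorem C. Let $T^\cup$ be the model companion, and let $\mathbb M$ be a monster model of one of its completions. The *$L_i$-type* of a tuple means the $L_i$-type of its part in the sorts of $L_i$.

Call a set *closed* if, for $i=1,2$, its part in the sorts of $L_i$ is algebraically closed in the $L_i$-reduct. The symbol $\operatorname{acl}$ always refers to the full language. Sets of the form $\operatorname{acl}(A)$ are closed.

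We use a simple **gluing** operation. Let $N_i\models T_i$, and let $v_i$ be tuples in $V(N_i)$ with the same quantifier-free $L_0$-type. Pass to elementary extensions whose $V$-sorts have the same sufficiently large cardinality. Then $v_1\mapsto v_2$ extends to an $L_0$-isomorphism of the $V$-sorts. Identify these sorts, and embed the resulting model of $T_1\cup T_2$ into some $N\models T^\cup$. We obtain $L_i$-elementary embeddings $N_i\to N$ that identify $v_1$ with $v_2$.

The next lemma is of a kind familiar from [W, KTW].

**Lemma 5.2.**

(a) *Suppose that two tuples enumerate closed subsets of models of $T^\cup$, and have the same $L_1$-type and the same $L_2$-type. Then they have the same type.*

(b) *Let $B\subseteq\mathbb M$ be small and closed. For $i=1,2$, let $c^i$ be a small tuple in the sorts of $L_i$. Suppose that their $V$-parts have the same quantifier-free $L_0$-type over $V(B)$. Then some tuple in $\mathbb M$ realizes both $\operatorname{tp}_{L_1}(c^1/B)$ and $\operatorname{tp}_{L_2}(c^2/B)$, with the $V$-variables identified.*

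*Proof.* (a) Identify the two sets as $A\subseteq N,N'$. Since $A$ is closed, the $L_i$-reducts of $N$ and $N'$ have an elementary amalgam $N_i$ in which they are disjoint over $A$.

The quantifier-free $L_0$-type of $V(N)\cup V(N')$ is the same in $N_1$ and $N_2$. In the vector space case this is because its span is $V(N)\oplus_{V(A)}V(N')$ in both. Gluing embeds $N$ and $N'$ over $A$ into one model of $T^\cup$. These embeddings are elementary by model completeness.

(b) Take a small elementary substructure of the $L_i$-reduct of $\mathbb M$ containing $c^i$ and the $L_i$-part of $B$. Glue these two structures along $V(B)$ and the $V$-parts of the $c^i$. By (a), the copy of $B$ in the resulting model has the same type as $B$. Now use the saturation of $\mathbb M$. ∎

### 5.3. The preservation argument

Suppose that $\varphi(x;y)$ has ATP in $\mathbb M$, with strongly indiscernible witness $(g_\eta)$. We will show that a comparable pair is consistent.

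**Step 1: adding sample nodes.** We attach to each node a sample ancestor and a sample child. Related enlargements of the parameters appear in [C2, §3.2].

Let $\eta^+$ be obtained by adding 1 to every entry of $\eta$. Put
$$b_*=g_\emptyset,\qquad b_\eta=g_{0\eta^+},\qquad b'_\eta=g_{0\eta^+0}.$$
The tree $(b_*b_\eta b'_\eta)_\eta$ is strongly indiscernible, and $(b_\eta)$ still witnesses ATP.

Write $\sigma=\langle0\rangle$, $\sigma_1=\langle000\rangle$ and $\sigma_2=\langle001\rangle$. Strong indiscernibility of $(g_\eta)$ and compactness give:

* **(P1)** The sequence $b'_\emptyset,b_{\langle0\rangle},b_{\langle1\rangle},\dots$ is indiscernible over $b_*b_\emptyset$.
* **(P2)** The triple $b_*,b_\emptyset,b_\sigma$ begins an infinite sequence that is indiscernible over $b_{\sigma_1}b_{\sigma_2}$.

By Lemma 2.2(a), extend the tuples $b_*b_\eta b'_\eta$ to strongly indiscernible enumerations $e_\eta$ of the sets $E_\eta=\operatorname{acl}(b_*b_\eta b'_\eta)$.

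**Step 2: solutions in each language.** The nodes $\eta^+0$ form an antichain. Choose $a$ realizing all $\varphi(x;b_{\eta^+0})$. Apply the modeling property to $(a\,e_{\eta^+0})_\eta$, and then apply Lemma 2.2(a). We obtain a strongly indiscernible tree $(c^\circ_\eta)$, where $c^\circ_\eta$ extends a tuple $a^\circ e^\circ_\eta$ and enumerates its algebraic closure.

If $\bar\eta$ is a finite antichain, then $\bar\eta^+0$ is similar to $\bar\eta$. Hence
$$e^\circ_{\bar\eta}\equiv e_{\bar\eta}\quad\text{for every finite antichain }\bar\eta.\tag{6}$$

Let $r=\operatorname{tp}(c^\circ_\eta)$. This type says that $\varphi$ holds of the $a$-coordinates and the $b$-coordinates. Let $D$ be the set of constant coordinates of $(c^\circ_\eta)$. It contains the $a$-coordinates.

For $i=1,2$, apply Lemma 5.1 in the $L_i$-reduct, using only the coordinates whose sorts belong to $L_i$. The variables $z$ correspond to the coordinates in $D$, and the variables $w$ to the others. The type $\pi$ says that $(z,w)$ realizes the $L_i$-part of $r$ and that its $e$-coordinates equal $y$. Finite antichains have solutions by (6) and Lemma 2.1. So the whole tree has a solution.

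Now apply the modeling property in the full language, keeping $(e_\eta)$ fixed. We obtain tuples $c^i_\eta$ such that:

* $(e_\eta c^i_\eta)_\eta$ is strongly indiscernible;
* $c^i_\eta$ realizes the $L_i$-part of $r$, and its $e$-coordinates agree with $e_\eta$;
* a coordinate of $(c^i_\eta)$ is constant exactly when it belongs to $D$.

**Step 3: the two solutions agree on $V$.** Let $B=\operatorname{acl}(b_\emptyset b_\sigma)$. We claim that the $V$-parts of $c^1_\emptyset c^1_\sigma$ and $c^2_\emptyset c^2_\sigma$ have the same quantifier-free $L_0$-type over $V(B)$. By symmetry, it suffices to show that every equation true for $c^1$ is true for $c^2$. Until we pass to $c^2$, all entries refer to $c^1$.

*The pure set case.* Equations within one node are decided by $r$. By Lemma 2.1, $u_\emptyset=v_\sigma$ holds exactly when $u,v\in D$ and $r$ says $u=v$.

Suppose that $u_\emptyset\in B$. By indiscernibility, $u_\emptyset\in\operatorname{acl}(b_\emptyset b_\nu)$ for $\nu=\langle0\rangle,\langle1\rangle$. By (P1) and Lemma 2.2(b), $u_\emptyset\in E_\emptyset$.

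Suppose that $v_\sigma\in B$. Then $v_{\sigma_1}\in\operatorname{acl}(b_\eta b_{\sigma_1})$ for $\eta=\emptyset,\sigma$. By (P2) and Lemma 2.2(b), $v_{\sigma_1}\in\operatorname{acl}(b_*b_{\sigma_1})\subseteq E_{\sigma_1}$.

In either case, $r$ identifies the coordinate with an $e$-coordinate. So it has the same value in $c^2$.

*The vector space case.* The $V$-entries of each $c^i_\eta$ form a subspace, whose linear relations are decided by $r$. So it suffices to consider an equation
$$u_\emptyset+v_\sigma=\gamma,\qquad\gamma\in V(B),\tag{7}$$
where $u,v$ are coordinates. By indiscernibility, $u_\eta+v_\nu\in\operatorname{acl}(b_\eta b_\nu)$ whenever $\eta\triangleleft\nu$.

Put $\delta=v_{\sigma_1}-v_{\sigma_2}$. For both $\eta=\emptyset$ and $\eta=\sigma$, we have
$$\delta=(u_\eta+v_{\sigma_1})-(u_\eta+v_{\sigma_2}).$$
So $\delta$ is the difference of an element of $\operatorname{acl}(b_\eta b_{\sigma_1})$ and an element of $\operatorname{acl}(b_\eta b_{\sigma_2})$. By (P2) and Lemma 2.2(b), the tuples $b_*$ and $b_\emptyset$ have the same type over $\delta b_{\sigma_1}b_{\sigma_2}$. Hence $\delta=\beta_1-\beta_2$ for some $\beta_j\in\operatorname{acl}(b_*b_{\sigma_j})\subseteq E_{\sigma_j}$.

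The vector $v_{\sigma_1}-\beta_1=v_{\sigma_2}-\beta_2$ is an entry of both $c^1_{\sigma_1}$ and $c^1_{\sigma_2}$. By Lemma 2.1, it is the value of a coordinate $d\in D$. By indiscernibility, there is an $e$-coordinate $\beta$ such that
$$v_\nu=d+\beta_\nu\quad\text{and}\quad\beta_\nu\in\operatorname{acl}(b_*b_\nu)\qquad\text{for all }\nu.$$

For $\nu=\langle0\rangle,\langle1\rangle$ we now have
$$u_\emptyset+d=(u_\emptyset+v_\nu)-\beta_\nu\in\operatorname{acl}(b_*b_\emptyset b_\nu).$$
By (P1) and Lemma 2.2(b), $u_\emptyset+d\in E_\emptyset$. So $u_\emptyset+d=\alpha_\emptyset$ for some $e$-coordinate $\alpha$.

Thus (7) follows from three facts:

* the equations $v=d+\beta$ and $u=\alpha-d$ belong to $r$;
* the coordinate $d$ is constant;
* $\alpha_\emptyset+\beta_\sigma=\gamma$.

All three also hold for $c^2$. This proves the claim.

**Step 4: conclusion.** By Lemma 5.2(b), there is $c_\emptyset c_\sigma$ in $\mathbb M$ with the same $L_i$-type over $B$ as $c^i_\emptyset c^i_\sigma$, for both $i$.

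Each of $c_\emptyset$ and $c_\sigma$ realizes the $L_1$-part and the $L_2$-part of $r$. So each enumerates a closed set, and realizes $r$ by Lemma 5.2(a). Their $a$-coordinates agree, and their $b$-coordinates are $b_\emptyset$ and $b_\sigma$ respectively. Therefore $\varphi(x;b_\emptyset)\wedge\varphi(x;b_\sigma)$ is consistent. This contradicts ATP and proves Theorem C. ∎

**Corollary 5.3.** *Let $T$ be a one-sorted, model complete NATP theory whose models are infinite and which eliminates $\exists^\infty$. Then its generic expansion by any new function and relation symbols is NATP. The corresponding statement for NCTP is false.*

*Proof.* The generic expansion exists by [W]. Let $T_2$ be the model companion of the empty theory in the new symbols, which is NSOP₁ by [KR1]. By gluing, every expansion of a model of $T$ embeds into a model of $T\cup T_2$. So the generic expansion is the model companion of $T\cup T_2$, and Theorem C applies.

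A dense meet-tree with a generic binary function satisfies (F), with $P=Z=Q$. It therefore has CTP by §4.1. ∎

## 6. Proof of Theorem D

We recall the setting of [C1, C2]. Let $T$ be model complete, with a $\emptyset$-definable infinite $K$-vector space $\mathbb V$. A *kernel configuration* $C$ imposes one of two kinds of condition on an endomorphism $\theta$ of $\mathbb V$.

* In the *algebraic* case, $\mu(\theta)=0$ for a given monic nonconstant $\mu\in K[X]$.
* In the *transcendental* case, $\ker p(\theta)^{C(p)}=\ker p(\theta)^{C(p)+1}$ for each $p$ in a given set of monic irreducible polynomials, where $C(p)\in\mathbb N$.

The configuration is *trivial* if it is algebraic with $\deg\mu=1$. Let $T^C_\theta$ be the resulting expansion of $T$, and let $T\theta^C$ be its model companion when this exists.

Condition (H4) says that, for each formula $\psi(x;w)$, the following property of $w$ is definable: in some elementary extension, $\psi(x;w)$ has a realization that is linearly independent over $\mathbb V$. Under (H4), $T\theta^C$ exists for every $C$. The theory of infinite $K$-vector spaces satisfies (H4). For both facts see [C1] and [C2, §2].

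### Proof of D(1)

Let $T_1$ be $T$ with a new sort $V$ naming a copy of the vector space $\mathbb V$. This theory is model complete and NATP.

Let $T_2$ be the model companion of the theory of infinite $K$-vector spaces with an endomorphism satisfying $C$. Its models are $K[X]$-modules, so its completions are stable.

Every model of $T_1\cup T_2$ is a model of $T^C_\theta$. Conversely, given a model $(M,\theta)$ of $T^C_\theta$, extend $(\mathbb V,\theta)$ to a model of $T_2$ and glue this to $M$ along $\mathbb V$. This embeds $(M,\theta)$ into a model of $T_1\cup T_2$. So the two theories have the same model companion, up to the added sort. Theorem C applies. ∎

### Proof of D(2)

Consider the valued field $\mathbb C((t^{\mathbb R}))$, with valuation $v$ and value sort $\Gamma=\mathbb R$. Give $\Gamma$ its ordered field structure. Let $T$ be the Morleyization of the theory of this structure, and let $\mathbb V$ be the $\mathbb Q$-vector space $(\Gamma_{>0},\cdot)$.

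The theory ACVF is NIP, and its value group is stably embedded as a pure ordered group. Expanding a stably embedded sort of an NIP structure by NIP structure preserves NIP [JS, §2]. So $T$ is NIP.

By relative quantifier elimination in ACVF, every formula $\psi(x;w)$ with $x$ ranging over $\Gamma^n$ is equivalent to some $\chi(x;\tau(w))$. Here $\chi$ is a formula of ordered fields, and $\tau$ is a tuple of $\emptyset$-definable functions into $\Gamma$. Real closed fields satisfy (H4) for their positive multiplicative group ([Bl]; see [C2, §2]). Hence $T$ satisfies (H4).

Fix a nontrivial $C$ and a model $(M,\theta)\models T\theta^C$.

**Claim.** *Let $\delta_1,\dots,\delta_n\in\Gamma_{>0}$ be distinct, and let $I_1,\dots,I_n\subseteq\Gamma_{>0}$ be nonempty open intervals. Then there is $z>0$ with $\theta(z+\delta_j)\in I_j$ for all $j$.*

*Proof.* In a sufficiently saturated elementary extension $M'$ of $M$ as a model of $T$, choose $z>0$ and $u_j\in I_j$ that are algebraically independent over $\Gamma(M)$. By unique factorization of polynomials, the $2n$ elements $z+\delta_j$ and $u_j$ are multiplicatively independent over $\mathbb V(M)$. Let $W$ be a complement of $\mathbb V(M)$ in $\mathbb V(M')$ that contains them. It has infinite dimension.

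Let $R=\mathbb Q[X]/(\mu)$ in the algebraic case, and $R=\mathbb Q[X]$ in the transcendental case. Since $C$ is nontrivial, $1$ and $X$ are linearly independent in $R$. So we can make $W$ into a free $R$-module in which $X$ sends each $z+\delta_j$ to $u_j$.

Extend $\theta$ by letting it act as $X$ on $W$. The extension satisfies $C$. This is clear in the algebraic case. In the transcendental case, nonzero polynomials act injectively on $W$, so the relevant kernels do not change. The claim follows because $(M,\theta)$ is existentially closed. ∎

Choose a field element $\varpi$ with $v(\varpi)=1$. For $\eta\in2^{<\omega}$, put
$$b_\eta=\sum_{i<|\eta|}\eta(i)\,\varpi^{2i+2},\qquad\gamma_\eta=2|\eta|+2.$$
Choose pairwise disjoint nonempty bounded open intervals $I_\eta\subseteq\Gamma_{>0}$. Consider the following instances of a single formula in the variables $(x,z)$:
$$z>0,\qquad 0<v(x-b_\eta)<\gamma_\eta,\qquad\theta\big(z+v(x-b_\eta)\big)\in I_\eta .$$

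If $\eta\triangleleft\nu$, then $v(b_\eta-b_\nu)\ge\gamma_\eta$. A common realization of the two instances would satisfy $v(x-b_\eta)=v(x-b_\nu)$. This contradicts $I_\eta\cap I_\nu=\emptyset$. So paths are 2-inconsistent.

For a comb $\eta_0,\dots,\eta_n$, take $x=b_{\eta_n}+\varpi^{2|\eta_n|+1}$. Then
$$v(x-b_{\eta_j})=2|\eta_j\wedge\eta_n|+2\quad(j<n),\qquad v(x-b_{\eta_n})=2|\eta_n|+1.$$
These values are positive and distinct, and each is less than the corresponding $\gamma_{\eta_j}$. The claim supplies $z$. So combs are consistent, and $(M,\theta)$ has 2-CTP. ∎

By D(1), or by Chini's theorem, these theories are NATP. This gives a second proof that NATP does not imply NCTP, independent of §4.2.
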